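\documentclass[amsmath,amssymb,pra,aps,twocolumn]{revtex4-2}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Certifying sudden death and birth of entanglement in a quantum processor with the fewest measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a four-qubit protocol that certifies the entanglement dynamics of two damped qubits and of their simulated environment. A previous five-qubit simulation measured a witness, whose zeros need not signal separability in a noisy device. Here seven fixed local measurement settings bound the concurrence from both sides, with no assumption on the state. The bounds coincide along the ideal dynamics, and an arbitrary small error $\epsilon$ separates them only by $O(\epsilon^2)$. We also prove that seven settings are optimal. Consider any two-qubit state with $0<\det\rho^\Gamma<\det\rho$, where $\Gamma$ is the partial transposition. This class contains the simulated states after the sudden death and before the sudden birth. Certifying that such a state is separable takes exactly seven local settings, or twelve observables, against nine and fifteen for tomography. All results are analytical.
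\end{abstract}

\maketitle

\section{Introduction}

Noisy quantum processors~\cite{Preskill} have become a convenient laboratory for open quantum systems, because part of the register can act as a programmable reservoir~\cite{Garcia}. The device adds its own, unknown noise to the programmed one, so any conclusion about the simulated effect should remain valid when the prepared state differs from the intended one.

Entanglement dynamics is a demanding example. The concurrence~\cite{Wootters} of two decaying qubits can vanish at a finite time, an effect called entanglement sudden death (ESD)~\cite{Yu,Hegde}, which was observed with photons~\cite{Almeida}. The reservoirs in turn show entanglement sudden birth (ESB)~\cite{Lopez}. Saavedra-Pino \textit{et al.}~\cite{Source} simulated both effects with five superconducting qubits, using the witness of Ref.~\cite{Santos} as an estimator of the concurrence. They found shifted death and birth times, and asked whether the estimator still follows the true entanglement. They pointed to tomography as the way to decide this, and regarded it as too costly.

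The difficulty is that ESD and ESB assert that a state is \emph{separable} during some interval. Witnesses and related criteria give only lower bounds on entanglement~\cite{Guhne,Eisert,Agarwal,Wang}, whereas separability requires a vanishing upper bound. Upper bounds from a few observables have been proposed~\cite{Broadbent,Xie}. The two-copy bound of Ref.~\cite{Zhang} stays positive when the reduced states are mixed, and the universal test of Ref.~\cite{Augusiak} acts on four copies at once. With single copies, deciding the entanglement of \emph{all} states requires tomography~\cite{Lu,Carmeli}, and a recent protocol for locating an entanglement-breaking threshold on a processor also uses a complete reconstruction~\cite{Kopel}. To our knowledge, the minimal cost of certifying the states met in ESD has not been determined.

The aim of this work is to determine that cost and to reach it. We give a protocol that uses one qubit fewer than Ref.~\cite{Source}, needs no entangling gate for the readout, and bounds the error of the estimator in terms of measured quantities. We then prove that no single-copy test of the pair can certify ESD or ESB with fewer local settings.

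\section{Quantum circuit implementation}

We use four qubits $q_0,q_1,q_2,q_3$ on a line. The system is $(q_1,q_2)$ and the environment is $(q_0,q_3)$. The circuit consists of preparation, evolution and estimation. The first two steps are those of Ref.~\cite{Source} without the central auxiliary qubit, and the third is new. We assume independent, identically prepared shots and calibrated single-qubit measurements. The noise acting before the measurements is arbitrary.

\subsection{Initial state preparation}

A rotation $R_y(2\arccos\alpha)$ of $q_1$ and one controlled-not (CN) gate from $q_1$ to $q_2$ prepare
\begin{equation}
\alpha\ket{00}+\beta\ket{11},\qquad \alpha,\beta>0 .
\end{equation}
Routing through an auxiliary qubit took three CN gates in Ref.~\cite{Source}.

\subsection{System-environment evolution}

Let $\eta=e^{-\gamma t/2}=\sin\theta$ and $\zeta=\cos\theta$. On each environment qubit we apply $R_y(\theta)$, a CN controlled by the adjacent system qubit, and $R_y(-\theta)$. A CN in the opposite direction completes the damping map $\ket{00}\to\ket{00}$, $\ket{10}\to\eta\ket{10}+\zeta\ket{01}$~\cite{Garcia,Source}. Ideally the system is left in
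\begin{equation}
\rho(t)=\begin{pmatrix}a&0&0&x\\0&p&0&0\\0&0&p&0\\x&0&0&d\end{pmatrix},
\qquad
\begin{aligned}
a&=\alpha^2+\beta^2\zeta^4,\\ d&=\beta^2\eta^4,\\ p&=\beta^2\eta^2\zeta^2,\\ x&=\alpha\beta\eta^2 .
\end{aligned}
\label{ideal}
\end{equation}
The environment state follows from $\eta\leftrightarrow\zeta$, so everything below applies to both pairs. Since $ad=x^2+p^2$,
\begin{equation}
\det\rho(t)=p^4,\qquad \det\rho(t)^\Gamma=p^4-x^4 ,
\label{dets}
\end{equation}
where $\Gamma$ transposes the second qubit. The concurrence is $\mathcal C=2\max\{0,x-p\}$. For $\alpha<\beta$, death and birth occur at $\gamma t_d=-\ln(1-\alpha/\beta)$ and $\gamma t_b=\ln(\beta/\alpha)$~\cite{Lopez}.

\subsection{Entanglement estimation}

In a real device either pair is in a general state,
\begin{equation}
\rho=\begin{pmatrix}
a&v_1&v_2&z\\ \bar v_1&b&u&v_3\\ \bar v_2&\bar u&c&v_4\\ \bar z&\bar v_3&\bar v_4&d
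\end{pmatrix},
\end{equation}
for which we set $p=(b+c)/2$ and $x=\mathrm{Re}\,z$. With $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$, the estimator of Refs.~\cite{Source,Santos} is $\max\{0,E\}$, where
\begin{align}
E&=2\bra\Phi\rho\ket\Phi-1=2(x-p)\nonumber\\
&=\tfrac12\left(\av{XX}-\av{YY}+\av{ZZ}-1\right).
\label{E}
\end{align}
Every state obeys $\mathcal C\ge2(|z|-\sqrt{bc})\ge E$~\cite{Agarwal}. However, $E$ gives no upper bound: the state $(\ket{00}+e^{i\varphi}\ket{11})/\sqrt2$ has $E=\cos\varphi$ and $\mathcal C=1$. We assume $E>-1$ from now on.

A \emph{local setting} is a choice of one projective measurement per qubit, with both outcomes recorded. We use the seven settings
\begin{equation}
\begin{gathered}
(Z,Z),\ (X,X),\ (Y,Y),\ (X,Y),\ (Y,X),\\
\Big(\tfrac{Z+X}{\sqrt2},\tfrac{Z-X}{\sqrt2}\Big),\quad
\Big(\tfrac{Z+Y}{\sqrt2},\tfrac{Z+Y}{\sqrt2}\Big).
\end{gathered}
\label{seven}
\end{equation}
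They do not depend on $\alpha$ or $t$, and they are applied to the system and the environment in the same shot. The first five give $a,b,c,d,z,u$ and both Bloch vectors. The last two then give $\av{XZ-ZX}$ and $\av{YZ+ZY}$.

Let $\ket{\Psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$. In the basis $\ket{00},\ket{\Psi^+},\ket{11},\ket{\Psi^-}$,
\begin{equation}
\rho^\Gamma=\begin{pmatrix}
a&w_1&u&g_1\\ \bar w_1&p+x&w_2&g_2\\ \bar u&\bar w_2&d&g_3\\ \bar g_1&\bar g_2&\bar g_3&-E/2
\end{pmatrix},
\label{PT}
\end{equation}
with
\begin{gather*}
w_1=\frac{\bar v_1+v_2}{\sqrt2},\qquad w_2=\frac{v_3+\bar v_4}{\sqrt2},\\
g=\Big(\frac{\bar v_1-v_2}{\sqrt2},\ \frac{b-c}2-i\,\mathrm{Im}\,z,\ \frac{\bar v_3-v_4}{\sqrt2}\Big).
\end{gather*}
Using $\ket1\bra0=(X-iY)/2$ we find
\begin{align}
16\|g\|^2={}&\av{XI-IX}^2+\av{YI+IY}^2\nonumber\\
&+\av{ZI-IZ}^2+\av{XY+YX}^2\nonumber\\
&+\av{XZ-ZX}^2+\av{YZ+ZY}^2,\\
w\equiv w_1+w_2={}&\frac{\av{XI+IX}-i\av{YI-IY}}{2\sqrt2}.
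\end{align}
Both quantities are measured. The only unknown in Eq.~(\ref{PT}) is $w_1-w_2$.

We control this unknown with the positivity of $\rho$. Take
\begin{gather*}
\ket\chi=\frac{e^{i\vartheta}\ket{01}+e^{-i\vartheta}\ket{10}}{\sqrt2},\quad
\ket\phi=k_1\ket{00}-k_2\ket{11},\\
k_1=\frac{d+x}{a+d+2x},\qquad k_2=\frac{a+x}{a+d+2x},
\end{gather*}
where $a+d+2x=1+E>0$. Direct evaluation gives
\begin{gather*}
\mathrm{Re}\bra\phi\rho\ket\chi=\mathrm{Re}\big[e^{-i\vartheta}(k_1w_1-k_2w_2)\big],\\
\bra\chi\rho\ket\chi\le p+|u|,\qquad
\bra\phi\rho\ket\phi=\frac{ad-x^2}{a+d+2x}.
\end{gather*}
Since $\vartheta$ is free, the Cauchy--Schwarz inequality yields
\begin{equation}
|k_1w_1-k_2w_2|\le W\equiv\sqrt{\frac{(p+|u|)(ad-x^2)}{a+d+2x}} .
\end{equation}
As $k_1+k_2=1$, we have $k_1w_1-k_2w_2=w_1-k_2w=k_1w-w_2$. Therefore
\begin{equation}
\begin{aligned}
|w_1|&\le W_1\equiv W+|k_2w|,\\
|w_2|&\le W_2\equiv W+|k_1w|.
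\end{aligned}
\label{Wj}
\end{equation}

Next we turn these estimates into a bound on $\mathcal C$. For a vector $\psi$, let $Q(\psi)=2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|$. For $h\ge0$,
\begin{equation}
\bra\psi\rho^\Gamma\ket\psi+hQ(\psi)\ge0\ \ \forall\psi
\quad\Longrightarrow\quad \mathcal C\le2h .
\label{var}
\end{equation}
This is one half of Verstraete's variational formula (see Ref.~\cite{Brandao}), and Appendix~\ref{A} recalls its proof. Let $\psi$ have components $(y_1,y_2,y_3,y_0)$ in the basis of Eq.~(\ref{PT}). Then
\[
Q=|y_0^2-y_2^2+2y_1y_3|\ge|y_0|^2-|y_2|^2-2|y_1||y_3| .
\]
Put $\mathbf y=(|y_1|,|y_2|,|y_3|)^T$. Bounding each off-diagonal term by its modulus and using Eq.~(\ref{Wj}), we obtain
\begin{align}
\bra\psi\rho^\Gamma\ket\psi+hQ\ge{}&(h-E/2)|y_0|^2-2|y_0|\,\|g\|\,\|\mathbf y\|\nonumber\\
&+\mathbf y^TM(h)\mathbf y,
\label{form}
\end{align}
where
\begin{equation}
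M(h)=\begin{pmatrix}a&-W_1&-|u|-h\\-W_1&p+x-h&-W_2\\-|u|-h&-W_2&d\end{pmatrix}
\end{equation}
contains only measured quantities.

Finally, let $h_0=\max\{0,E/2\}$, and let $\mu$ be the smallest eigenvalue of $M(h_0)$. Suppose that $\mu>2\|g\|$. Set $\kappa=2\|g\|^2/\mu<\mu/2$ and $h=\max\{0,E/2+\kappa\}$. Then $\|M(h)-M(h_0)\|=h-h_0\le\kappa$, so $M(h)\ge\mu/2$. The right side of Eq.~(\ref{form}) is thus at least
\[
\big(\sqrt\kappa\,|y_0|-\sqrt{\mu/2}\,\|\mathbf y\|\big)^2\ge0 ,
\]
and Eq.~(\ref{var}) gives our first result.

\medskip
\noindent\textbf{Result 1.} \textit{Every two-qubit state whose data in the settings (\ref{seven}) satisfy $\mu>2\|g\|$ obeys}
\begin{equation}
\max\{0,E\}\le\mathcal C\le\max\Big\{0,\;E+\frac{4\|g\|^2}{\mu}\Big\}.
\label{main}
\end{equation}

The hypothesis is checked on the data, so no noise model is involved. The special case $g=0$, $E>0$ is the known equality of concurrence and negativity when the negative eigenvector of $\rho^\Gamma$ is maximally entangled~\cite{Audenaert}. Equation~(\ref{main}) also covers $g\ne0$ and the separable side.

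\section{Results}

\subsection{Certified death and birth times}

We first evaluate Eq.~(\ref{main}) on any state with the matrix pattern of Eq.~(\ref{ideal}) and $x,p>0$. Here $g=0$, $u=w=0$ and $0\le h_0<x\le\sqrt{ad}$. The block of $M(h_0)$ formed by its first and third rows and columns is positive definite. Its Schur complement is
\begin{align*}
&p+x-h_0-p\,\frac{ad-x^2}{ad-h_0^2}\,\frac{a+d+2h_0}{a+d+2x}\\
&\qquad\ge x-h_0=\min\{x,p\}>0 .
\end{align*}
Hence $\mu>0$, and the two bounds in Eq.~(\ref{main}) coincide. The seven settings therefore fix both concurrences exactly, for every $\alpha$ and all $0<t<\infty$, although they do not fix the states. This remains true after additional partial dephasing, two-qubit depolarization, or equal thermal relaxation of the two qubits, which all preserve the pattern.

We can also bound $\mu$ explicitly. Since $\tr M(h_0)\le a+d+2p=1$, the product of the two largest eigenvalues is at most $1/4$, and $\mu\ge4\det M(h_0)$. On the ideal trajectory $ad-h_0^2\ge2xp$, so
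\begin{equation}
\mu\ge\mu_0\equiv8xp\min\{x,p\}.
\end{equation}

Now let the device prepare any state within Hilbert--Schmidt distance $\epsilon$ of $\rho(t)$. Partial transposition preserves this distance, so $\|g\|^2\le\epsilon^2/2$. By continuity, $\mu\ge\mu_0/2>2\|g\|$ for small enough $\epsilon$, uniformly on compact subintervals of $0<t<\infty$. The interval (\ref{main}) then has width at most
\begin{equation}
4\epsilon^2/\mu_0 .
\end{equation}
The pair is certified entangled when $E>0$, and separable when $E\le-4\|g\|^2/\mu$. If the measured $E(t)$ crosses zero with slope bounded away from zero, the undecided times fill a window of length $O(\epsilon^2)$. The crossing itself generally moves at first order in $\epsilon$. For example, depolarization with weight $q$ sends $E$ to $(1-q)E-q/2$. This answers the question of Ref.~\cite{Source} for weak noise and calibrated readout. To leading order, the shifts of the estimator are true shifts of $t_d$ and $t_b$, and the data bound the remainder.

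To see the scale, take $\alpha=1/\sqrt5$ and $\gamma t_d=\gamma t_b=\ln2$. There $a=2/5$, $d=p=x=1/5$ and $W^2=1/125$, which gives $\mu>0.15$. Data with $\mu\ge0.15$ and $\|g\|\le0.01$ would fix $\mathcal C$ within $0.0027$. At the ideal slope $|dE/d(\gamma t)|=2(\beta-\alpha)^2=0.4$, this corresponds to less than $0.007$ in $\gamma t$.

Finite statistics are included as follows. With $n$ shots per setting, Hoeffding's inequality and a union bound place all $56$ outcome probabilities of the two pairs within $\tau=\sqrt{\ln(112/\delta)/(2n)}$ of their frequencies, with probability at least $1-\delta$. Inserting the worst compatible values of $E$, $\|g\|$ and $\mu$ in Eq.~(\ref{main}) gives a confidence interval. These three quantities are Lipschitz functions of the probabilities near $\rho(t)$, so its width is $O(\tau+\epsilon^2)$.

Only the first three settings enter $E$, and the other four affect the bound at second order. Near the transition, and for $\|g\|^2\le\mu|E|/16$, a separability certificate thus needs $O(|E|^{-2}\ln\delta^{-1})$ shots in the first three settings, but only $O(|E|^{-1}\ln\delta^{-1})$ in the others. Upgrading the witness to a certificate costs a vanishing fraction of the shots as $E\to0$.

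\subsection{Minimal number of measurements}

We now ask whether fewer measurements could work. Consider a finite list of measurements on single copies of the pair, possibly tailored to $\rho$ and assisted by independently prepared ancillas. We say that the list \emph{certifies} $\rho$ if some test using it, with finitely many shots, answers ``separable'' with probability at least $2/3$ on $\rho$ and at most $1/3$ on every entangled state. Let $U$ be the space of Hermitian operators orthogonal to all the measurement effects. Its elements are traceless, and the list contains $15-\dim U$ independent observables.

\medskip
\noindent\textbf{Result 2.} \textit{Let $\rho$ be any two-qubit state with}
\begin{equation}
0<\det\rho^\Gamma<\det\rho .
\label{class}
\end{equation}
\textit{The smallest number of local settings that certifies $\rho$ is seven. For unrestricted single-copy measurements, the smallest number of independent observables is twelve.}
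\medskip

The partial transpose of a state has at most one negative eigenvalue, because every two-dimensional subspace contains a product vector. So $\det\rho^\Gamma>0$ is equivalent to $\rho^\Gamma>0$, which implies separability~\cite{Horodecki}. By Eq.~(\ref{dets}), condition (\ref{class}) holds for the system at all $t>t_d$, and for the environment at all $0<t<t_b$. It also holds for nearby noisy states. By continuity, it holds just after \emph{any} two-qubit dynamics passes from entangled states into the interior of the separable set through a state of full rank.

We first show that a list certifies $\rho$ if and only if
\begin{equation}
\omega^\Gamma>0\quad\text{for every state }\omega\in\rho+U .
\label{safe}
\end{equation}
If Eq.~(\ref{safe}) holds, the compact set of states with $\omega^\Gamma\not>0$ has outcome probabilities at a positive distance from those of $\rho$. Comparing frequencies then gives a test.

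Conversely, the acceptance probability of a test is continuous in the state and constant on $\rho+U$. It therefore suffices to show that a state with $\omega^\Gamma\ge0$ and $\omega^\Gamma\psi=0$ is a limit of entangled states. If $\psi$ is entangled, we add to $\omega$ a small multiple of the projector onto the negative eigenvector of $(\ket\psi\bra\psi)^\Gamma$. This makes $\bra\psi\omega^\Gamma\ket\psi$ negative. If $\psi$ is a product, we choose local bases with $\psi=\ket{01}$ and add a small multiple of $\ket\Phi\bra\Phi$. The partial transpose then has a zero diagonal entry in a nonzero row, so it is not positive.

The lower bounds rest on two facts. The first concerns the real $4\times4$ matrix $R_{ij}(\omega)=\tr[\omega\,\sigma_i\otimes\sigma_j^T]$, where $(\sigma_0,\dots,\sigma_3)=(I,X,Y,Z)$. It satisfies
\begin{equation}
\det R(\omega)=16\,(\det\omega-\det\omega^\Gamma),
\label{id}
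\end{equation}
an identity known from the theory of steering ellipsoids~\cite{Jevtic,Milne} (see Appendix~\ref{A}). Suppose that Eqs.~(\ref{class}) and (\ref{safe}) hold. The states in $\rho+U$ form a convex body with $\rho$ in its interior and singular states on its boundary. By Eq.~(\ref{id}), $\det R$ is positive at $\rho$ and negative on the whole boundary.

The second fact is a connectedness property of the kind familiar from real cubic surfaces~\cite{Segre}. For real $\ell\times\ell$ matrices $A_0,\dots,A_\ell$, the set
\[
\mathcal Z=\Big\{[f]\in\mathbb{RP}^{\ell}:\ \det\sum_{j=0}^\ell f_jA_j=0\Big\}
\]
is connected. To see this, consider the compact set of pairs $([f],[k])\in\mathbb{RP}^\ell\times\mathbb{RP}^{\ell-1}$ with $\sum_jf_jA_jk=0$. For fixed $k$ these are $\ell$ linear equations in $\ell+1$ unknowns. The fiber over each $[k]$ is thus a nonempty projective space, and so is connected. A splitting of the set of pairs into two disjoint nonempty closed parts would then split $\mathbb{RP}^{\ell-1}$ in the same way, which is impossible. Hence the set of pairs is connected, and so is its projection $\mathcal Z$.

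Now suppose that, in the chart $f_0=1$, the determinant is positive at an interior point of a convex body and negative on its boundary. Then $\mathcal Z$ meets the interior and avoids the boundary. Being connected, it lies inside the body and has no point with $f_0=0$. That is,
\begin{equation}
\det\sum_{j=1}^{\ell}f_jA_j\ne0\quad\text{for all }(f_1,\dots,f_\ell)\ne0 .
\label{inf}
\end{equation}

Assume that at most eleven observables certify $\rho$. Then $U$ contains four independent operators $\Delta_j$, and Eq.~(\ref{inf}) applies with $\ell=4$, $A_0=R(\rho)$ and $A_j=R(\Delta_j)$. But $R_{00}(\Delta_j)=\tr\Delta_j=0$, so the first columns of $A_1,\dots,A_4$ lie in a three-dimensional space. Some nontrivial combination has a zero column, which contradicts Eq.~(\ref{inf}).

Assume instead that six local settings $(\mathbf m_i\cdot\boldsymbol\sigma,\ \mathbf n_i\cdot\boldsymbol\sigma^T)$ certify $\rho$. Write
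\[
R(\rho)=\begin{pmatrix}1&\mathbf r_B^T\\ \mathbf r_A&T\end{pmatrix}.
\]
The change $T\to T+D$ alters no outcome probability if $\mathbf m_i^TD\mathbf n_i=0$ for all $i$. These six equations in nine unknowns have three independent solutions $D_1,D_2,D_3$. After the change, $\det R=\det(T-\mathbf r_A\mathbf r_B^T+D)$. So Eq.~(\ref{inf}) applies with $\ell=3$, $A_0=T-\mathbf r_A\mathbf r_B^T$ and $A_j=D_j$. But $\det\sum_jf_jD_j$ is an odd function on the unit sphere and must vanish somewhere. This is again a contradiction.

Both lower bounds are now proved. On the simulated dynamics, the fixed settings (\ref{seven}) attain the first one, because for $E<0$ the upper bound in Eq.~(\ref{main}) vanishes in a neighborhood of the ideal data. Appendix~\ref{B} attains both bounds for every state in the class (\ref{class}), which completes the proof of Result 2.

Two consequences follow. First, a single generalized measurement needs thirteen outcomes. The readout of Ref.~\cite{Source} ends by measuring three qubits and has eight. No circuit of that type can certify ESD or ESB on its own, whatever its gates or its number of shots. Second, an orthonormal two-qubit basis gives three independent observables, so at least four bases are needed. Appendix~\ref{B} gives four fixed bases that suffice for the simulated dynamics, whereas tomography needs five.

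\section{Conclusion}

We have turned the witness estimate of Ref.~\cite{Source} into a two-sided certificate for the concurrence of the system and of the environment. The circuit uses four qubits and five CN gates. It takes seven measurement circuits per time point, where Ref.~\cite{Source} takes two. In return it locates the actual death and birth times up to second order in an arbitrary small error of the state. For all states in the class (\ref{class}), seven local settings, or twelve observables, are necessary and sufficient to certify separability.

We have not run the protocol on hardware or in simulation. The lower bounds concern single-copy measurements on the pair under study, with no prior promise about its state. They do not cover collective measurements, or tests that use correlations with the other pair. The minimal cost for separable states with $\det\rho^\Gamma\ge\det\rho$ is not determined here.

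\appendix

\section{Local filtering}\label{A}

We use three facts from Ref.~\cite{Verstraete}. Let $L=L_A\otimes L_B$ with $\det L_A=\det L_B=1$, and let $J=\diag(1,-1,-1,-1)$.
\begin{enumerate}
\item[(i)] The concurrence, extended to positive operators as a homogeneous function of degree one, is invariant under $\rho\to L\rho L^\dagger$.
\item[(ii)] Under this map, $R\to\Lambda_AR\Lambda_B^T$, where each $\Lambda$ obeys $\Lambda^TJ\Lambda=J$ and $\det\Lambda=1$.
\item[(iii)] Every full-rank state can be written as $\rho=L\rho_0L^\dagger$ with $\rho_0$ Bell diagonal, that is, $R(\rho_0)=\diag(s_0,\dots,s_3)$.
\end{enumerate}
In this case $\rho^\Gamma=\tilde L\rho_0^\Gamma\tilde L^\dagger$, with $\tilde L=L_A\otimes\bar L_B$.

To prove Eq.~(\ref{var}), take $\rho$ entangled and of full rank. The negative eigenvalue of $\rho_0^\Gamma$ is $-\mathcal C(\rho_0)/2=-\mathcal C(\rho)/2$, and its eigenvector is a Bell state $\psi_0$. The vector $\psi=(\tilde L^\dagger)^{-1}\psi_0$ has $Q(\psi)=1$ and $\bra\psi\rho^\Gamma\ket\psi=-\mathcal C/2$. The hypothesis then gives $\mathcal C\le2h$. For singular $\rho$ we add a small positive multiple of the identity, which preserves the hypothesis, and take the limit.

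All three determinants in Eq.~(\ref{id}) are invariant under $L$, so by continuity it is enough to check the identity for $\rho_0$. The eigenvalues of $\rho_0$ are $(s_0\pm s_1\pm s_2\pm s_3)/4$ with an even number of minus signs. Hence
\[
256\det\rho_0=\sum_is_i^4-2\sum_{i<j}s_i^2s_j^2+8s_0s_1s_2s_3 .
\]
Partial transposition reverses the sign of $s_2$, and subtraction gives Eq.~(\ref{id}).

\section{Measurements attaining the bounds}\label{B}

Let $\ket{e_i}=(\sigma_i\otimes I)\ket\Phi$, so that $\bra{e_k}\sigma_i\otimes\sigma_j^T\ket{e_l}=\frac12\tr(\sigma_k\sigma_i\sigma_l\sigma_j)$. In this basis, an operator $\omega$ with symmetric $R$ is the real matrix
\begin{equation}
A=\tfrac12R-\lambda J,\qquad \lambda=\tfrac14\tr(JR)=-\tfrac12\tr(JA).
\label{bell}
\end{equation}

Suppose that $A\ge0$ is singular, that $\lambda>0$, and that $R$ has at least three positive eigenvalues. We claim that $\omega^\Gamma>0$. Let $k\ne0$ be real with $Ak=0$.

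If $k^TJk>0$, choose a Lorentz matrix $\Lambda$ whose first column is proportional to $k$. Then $\Lambda^TA\Lambda=0\oplus B$, with $B\ge0$ and $\tr B=2\lambda$, and
\[
\tfrac12\Lambda^TR\Lambda=\lambda\oplus(B-\lambda I).
\]
At most one eigenvalue of $B$ exceeds $\lambda$. So $R$ has at most two positive eigenvalues, a contradiction.

If $k^TJk=0$, conjugating $A$ by a suitable small real rotation preserves the hypotheses and leads to the previous case.

Therefore $k^TJk<0$, and $k^TRk=2\lambda k^TJk<0$. It follows that $\det R<0$. Equation~(\ref{id}) then gives $\det\omega^\Gamma>0$, which proves the claim.

We apply the claim as follows. Let $R_0$ be symmetric and positive definite, with $\tr(JR_0)>0$. Call a nonzero space $\mathcal U$ of real symmetric matrices \emph{admissible} if each $D\in\mathcal U$ has $\tr(JD)=0$ and at most one negative eigenvalue. Every matrix in $R_0+\mathcal U$ then has $\lambda>0$ and at least three positive eigenvalues. If the positive operators with $R\in R_0+\mathcal U$ form a compact set, this set is the convex hull of its singular elements. \emph{All its elements therefore have a positive definite partial transpose.}

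For $\rho$ in the class (\ref{class}), we take $R_0=R(\rho_0)$ from fact (iii). Equation~(\ref{id}) gives $s_1s_2s_3>0$, so local Pauli rotations make all the $s_i$ positive. Also, $\tr(JR_0)/4$ is an eigenvalue of $\rho_0^\Gamma$, and hence positive.

\textit{Twelve observables.} Let $\mathcal U_3$ consist of the matrices whose only nonzero entries are $D_{0i}=D_{i0}$, with $i=1,2,3$. This space is admissible and describes traceless operators, so compactness holds. Every nonzero positive operator with $R\in\mathbb RR_0+\mathcal U_3$ is a positive multiple of one with $R\in R_0+\mathcal U_3$. It thus has a positive definite partial transpose. Conjugation by $L$ gives a four-dimensional space of operators that contains $\rho$ and has the same property. Its traceless part $U$ has dimension three and satisfies Eq.~(\ref{safe}). Twelve traceless observables $O_j$ spanning the orthogonal complement of $U$ then certify $\rho$. For small $\nu>0$, the effects $(I+\nu O_j)/13$ and $(I-\nu\sum_jO_j)/13$ measure them with thirteen outcomes.

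\textit{Seven local settings.} Write $R(\rho)=\Lambda_AR_0\Lambda_B^T$, and let $l_A^T$ and $l_B^T$ be the first rows of $\Lambda_A$ and $\Lambda_B$. Since $l_A^TJl_A=1$, the form $J$ is negative definite on the Euclidean complement of $l_A$. We can therefore choose $\xi_1,\xi_2$ orthogonal to both $l_A$ and $l_B$, with $\xi_i^TJ\xi_j=-\delta_{ij}$. The space spanned by
\[
\xi_1\xi_1^T-\xi_2\xi_2^T,\qquad \xi_1\xi_2^T+\xi_2\xi_1^T
\]
is admissible. Under $D\to\Lambda_AD\Lambda_B^T$, these two matrices acquire a zero first row and column. They thus define independent changes $D_1,D_2$ of the block $T$ alone. These preserve the trace, so compactness holds and their span satisfies Eq.~(\ref{safe}).

This property survives small changes of $D_1$ and $D_2$. Indeed, since $\rho>0$, the point where a ray from $\rho$ leaves the state space depends continuously on its direction, and the directions in the span form a compact circle.

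It remains to realize such a span by local settings. For $\mathbf n\in\mathbb R^3$, put $\mathbf m=D_1\mathbf n\times D_2\mathbf n$, so that $\mathbf m^TD_j\mathbf n=0$ for $j=1,2$. For the particular pair $I$ and $\diag(0,1,2)$, one gets $\mathbf m=(n_2n_3,-2n_1n_3,n_1n_2)$. The entries of $\mathbf m\mathbf n^T$ are then multiples of seven distinct monomials, so some seven vectors $\mathbf n_i$ give linearly independent matrices $\mathbf m_i\mathbf n_i^T$.

With these $\mathbf n_i$ fixed, independence holds outside the zero set of a nonzero polynomial in $(D_1,D_2)$. It therefore holds for pairs arbitrarily close to ours. For such a pair, both $\{\mathbf m_i\}$ and $\{\mathbf n_i\}$ span $\mathbb R^3$, as otherwise at most six of the matrices would be independent. The seven settings along $(\mathbf m_i,\mathbf n_i)$ then determine both Bloch vectors, and leave exactly the span of $D_1$ and $D_2$ unmeasured. They certify $\rho$.

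\textit{Four bases.} For the state (\ref{ideal}) with $p>x>0$,
\[
R=\begin{pmatrix}1&0&0&a-d\\0&2x&0&0\\0&0&2x&0\\a-d&0&0&1-4p\end{pmatrix}.
\]
This matrix is positive definite, because $1-4p-(a-d)^2=4x^2$, and it has $\lambda=p-x>0$. It can therefore serve as $R_0$, and any measurement that leaves only $\mathcal U_3$ unknown certifies the state.

Take the three bases
\[
\Big\{\frac{\ket{e_0}\pm i\ket{e_j}}{\sqrt2},\ \frac{\ket{e_k}\pm i\ket{e_l}}{\sqrt2}\Big\},
\]
with $(j,k,l)$ a cyclic permutation of $(1,2,3)$. An operator $\Delta$ orthogonal to their projectors is real in the basis $\ket{e_i}$ and obeys $\Delta_{00}+\Delta_{jj}=\Delta_{kk}+\Delta_{ll}=0$. Its diagonal thus vanishes, and Eq.~(\ref{bell}) gives $R(\Delta)=2\Delta$. As the fourth basis, take the common eigenbasis of the commuting operators $\sigma_1\otimes\sigma_2^T$, $\sigma_2\otimes\sigma_3^T$ and $\sigma_3\otimes\sigma_1^T$. It forces $R_{12}=R_{23}=R_{31}=0$, so that $R(\Delta)\in\mathcal U_3$.

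\end{document}
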